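\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\P{\mathcal{P}}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\rep{\operatorname{rep}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Counting cokernel-closed subcategories in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enumerate the cokernel-closed subcategories of the category of representations of a linearly oriented quiver of type $A_n$, using labelled chord diagrams in a polygon. We give an explicit recurrence for their number, and we prove that this number is asymptotic to an explicit constant times $\alpha^n\sqrt n\,n!$, where $1/\alpha=2\log 2-\pi^2/12$. We also prove a polynomiality conjecture of Mazorchuk and Xu.
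\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be the linearly oriented quiver of type $A_n$, and $\rep Q$ the category of its finite dimensional complex representations. Subcategories are assumed to be full and closed under isomorphisms, finite direct sums and direct summands. We write $c_n$ for the number of subcategories of $\rep Q$ which are closed under cokernels. By duality, $c_n$ also counts those closed under kernels. The sequence begins
\[
2,\ 7,\ 37,\ 265,\ 2396,\ 26118,\ 332723,\ \ldots
\]

Krause and Stoye \cite{KS} counted the subcategories of $\rep Q$ defined by various closure conditions. Most conditions lead to familiar sequences, but closure under extensions and closure under cokernels do not, and these two enumeration problems were left open. The first was treated by Mazorchuk \cite{M}, and then by K\"ulshammer (see the introduction of \cite{MX}).

The second was studied by Mazorchuk and Xu \cite{MX}. They attached a partial order to each cokernel-closed subcategory, and obtained an implicit recurrence with one unknown for each of these orders. There are a Catalan number of such unknowns, and they computed $c_n$ for $n\le 15$. They left open the problem of finding an explicit recurrence. Their data led them to guess that $c_{n+1}$ grows as $C\alpha^n n!\,n^\beta$, with $1.7<\alpha<1.8$ and $1.3<\beta<1.4$, and to mention $\sqrt\pi$ as a speculative value of $\alpha$.

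We will solve the enumeration problem and determine the growth. We will see that $c_n$ is the coefficient of $x^{n+1}$ in $1/(1-D_1)$, where $D_1,D_2,\ldots$ are the power series without constant term defined by
\[
D_m=x+\frac{D_1+\cdots+D_m}{1-(D_1+\cdots+D_m)}\,D_{m+1}.
\]
This gives $c_n$ in $O(n^3)$ arithmetic operations. From it we will deduce that
\[
c_n\sim\frac{e^{-\pi^2/12}}{\sqrt{8\pi}}\;\alpha^{\,n+3/2}\,\sqrt n\;n!,\qquad
\alpha=\frac1{2\log2-\pi^2/12}=1.77359\ldots
\]
So the form of the guess in \cite{MX} is correct, but $\beta=3/2$, and $\alpha$ is slightly larger than $\sqrt\pi=1.77245\ldots$

Our method is to view a subcategory as a set of chords in a polygon, and to count these sets together with an order-preserving labelling of the vertices. Adding a vertex changes the partial order in a complicated way. However, after summing over all ways of adding it, the number of labellings changes by a simple rule.

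Section \ref{secmodel} describes the geometric model, and Section \ref{secorder} recalls the partial orders of \cite{MX} in this language. In Section \ref{secenum} we prove the recurrence. In Section \ref{secproj} we show that the number of cokernel-closed subcategories omitting a fixed number of indecomposable projectives is a polynomial in $n$, as conjectured in \cite{MX}. The asymptotic formula is proved in Section \ref{secasym}.

\section{A geometric model of $\rep Q$}\label{secmodel}

We orient $Q$ as $1\leftarrow2\leftarrow\cdots\leftarrow n$. For $1\le a<b\le n+1$, let $V_{a,b}$ be the indecomposable representation with support $\{a,\ldots,b-1\}$. The indecomposable projectives are the $V_{1,b}$, and
\[
\Hom(V_{a,b},V_{c,d})\ne0\quad\text{if and only if}\quad a\le c<b\le d.
\]

Let $\P_N$ be a polygon with vertices $1,\ldots,N$, where $N=0,1,2$ are allowed. A \textit{chord} is a pair $(a,b)$ of vertices with $a<b$, and a \textit{diagram} on $\P_N$ is a set of chords. As is usual in type $A$ (cf.\ \cite{CCS}), we identify $V_{a,b}$ with the chord $(a,b)$. Subcategories of $\rep Q$ then become diagrams on $\P_{n+1}$.

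The following is \cite[Lemma 7]{KS} written in terms of chords (see also \cite[Lemma 1 and Condition $(\star)$]{MX}).

\begin{prop}\label{rules}
The subcategory given by a diagram $Y$ is closed under cokernels if and only if the following conditions hold:
\begin{itemize}
\item[(C1)] if $(a,b),(c,d)\in Y$ and $a\le c<b<d$, then $(b,d)\in Y$;
\item[(C2)] if $(a,b),(c,d),(c',d')\in Y$ and $a\le c<c'<b\le d'<d$, then $(c',d)\in Y$.
\end{itemize}
\end{prop}

We call a diagram \textit{closed} if it satisfies (C1) and (C2). Thus $c_n$ is the number of closed diagrams on $\P_{n+1}$.

\begin{ex}
The only diagram on $\P_3$ which is not closed is $\{(1,2),(1,3)\}$. Hence $c_2=7$.
\end{ex}

The chord $(a,b)$ \textit{covers} the side $(e,e+1)$ if $a\le e<b$. A diagram on $\P_N$, with $N\ge1$, is \textit{connected} if it covers $(e,e+1)$ for all $1\le e<N$. Cutting at the uncovered sides splits any diagram into a sequence of connected diagrams on consecutive intervals of vertices. We call these its \textit{blocks}.

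\begin{remark}\label{blocks}
The chords in the hypothesis of (C1) cover a common side, and so do those in the hypothesis of (C2). Hence a diagram is closed if and only if all its blocks are closed.
\end{remark}

\section{The partial order of a closed diagram}\label{secorder}

The results of this section are due to Mazorchuk and Xu \cite[Sections 3 and 4]{MX}. We include short proofs of the versions that we need.

\begin{definition}
Let $Y$ be a closed diagram on $\P_N$. We write
\begin{enumerate}
\item $c\to b$ if $a\le c<b$ for some $(a,b)\in Y$;
\item $c\to c'$ if $a\le c<c'<b\le d'$ for some $(a,b),(c',d')\in Y$.
\end{enumerate}
We denote by $\preceq_Y$ the reflexive and transitive closure of $\to$.
\end{definition}

A \textit{planar forest} is a partial order $\preceq$ on $\{1,\ldots,N\}$ such that $c\preceq c'$ implies both $c\le c'$ and $e\preceq c'$ for all $c\le e\le c'$. An \textit{up-set} is a subset $S$ such that $c\in S$ and $c\preceq c'$ imply $c'\in S$.

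\begin{lemma}\label{forest}
The order $\preceq_Y$ is a planar forest, and vertices in different blocks are incomparable. If $Y$ is connected, then $N$ is the greatest element.
\end{lemma}
\begin{proof}
By definition, $u\to v$ and $u\le e<v$ imply $e\to v$. This gives the first claim. If $u\to v$, then one chord covers all sides between $u$ and $v$, which gives the second. If $Y$ is connected, then each $c<N$ has $c\to b$ for some $b>c$.
\end{proof}

Given $S\subseteq\{1,\ldots,N\}$, let $Y_S$ be the diagram $Y\cup\{(c,N+1)\mid c\in S\}$ on $\P_{N+1}$.

\begin{lemma}\label{addvertex}
\begin{enumerate}
\item The closed diagrams on $\P_{N+1}$ are the $Y_S$, where $Y$ is a closed diagram on $\P_N$ and $S$ is an up-set of $\preceq_Y$.
\item For $N\ge1$, such a diagram $Y_S$ is connected if and only if $S$ meets the first block of $Y$. In this case its order is generated by $\preceq_Y$ and the relations $e\preceq j$, for all $j\in S\cup\{N+1\}$ and all $e<j$.
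\end{enumerate}
\end{lemma}
\begin{proof}
(1) The instances of (C1) and (C2) with $d\le N$ say that $Y$ is closed. Those with $d=N+1$ say that $S$ is closed under $\to$.

(2) The first claim is clear. Every relation $\to$ of $Y_S$ which is not a relation of $Y$ ends in $S\cup\{N+1\}$. So it is enough to prove that $e\preceq j$ in $Y_S$ whenever $e<j$ and $j\in S\cup\{N+1\}$. We use induction on $j-e$. Let $(a,b)\in Y_S$ cover $(e,e+1)$. If $b\le j$, then $e\to b\preceq j$. Otherwise $a\le e<j<b\le N+1$ and $(j,N+1)\in Y_S$, so $e\to j$.
\end{proof}

\section{Enumeration of cokernel-closed subcategories}\label{secenum}

\subsection{Labellings}

Let $P$ be a planar forest. An \textit{$m$-labelling} of $P$ is a map $\ell:P\to\{1,\ldots,m\}$ such that $c\preceq c'$ implies $\ell(c)\le\ell(c')$. The number $\Omega_P(m)$ of these is Stanley's order polynomial \cite[Chapter 3]{S}. A vertex $j$ is a \textit{record} of $\ell$ if $\ell(e)\le\ell(j)$ for all $e<j$.

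We define two linear operators on functions from the positive integers to $\mathbb Q[[x]]$:
\[
(Lf)(m)=mf(m+1)-(m-1)f(m),\qquad (R_Pg)(m)=\sum_{(S,\ell)}g\bigl(\ell(\min S)\bigr).
\]
The sum runs over the up-sets $S$ of $P$ and the $m$-labellings $\ell$ for which every element of $S$ is a record. If $S$ is empty, then $\ell(\min S)$ is to be read as $m$. Note that
\begin{equation}\label{telescope}
L1=1\qquad\text{and}\qquad\sum_{j=1}^m(Lf)(j)=mf(m+1).
\end{equation}

Write $PP'$ for the forest obtained by placing $P'$ after $P$, with no relations between them. Then
\begin{equation}\label{compose}
R_{PP'}=R_{P'}R_P.
\end{equation}
Indeed, fix $S\cap P'$ and the labels on $P'$, and put $j=\ell(\min(S\cap P'))$. The only condition that these impose on $P$ is that its labels are at most $j$. So the choices on $P$ contribute $(R_Pg)(j)$.

The next identity is the main step of the enumeration.

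\begin{lemma}\label{key}
For every planar forest $P$ and every $f$, we have $R_P(Lf)=L(\Omega_Pf)$.
\end{lemma}
\begin{proof}
We use induction on the number $N$ of vertices. If $N=0$, then $R_P$ is the identity and $\Omega_P=1$. For $N\ge1$, the elements $c\preceq N$ form an interval $\{k,\ldots,N\}$.

\textbf{Case 1:} $k>1$.

There are no relations between $\{1,\ldots,k-1\}$ and $\{k,\ldots,N\}$. The claim follows from \eqref{compose}, since order polynomials multiply.

\textbf{Case 2:} $k=1$.

Let $P'=P\setminus\{N\}$, so that $\Omega_P(m+1)=\Omega_P(m)+\Omega_{P'}(m+1)$. The non-empty up-sets of $P$ are obtained by adding $N$ to the up-sets of $P'$, and $N$ is always a record. We separate the empty up-set, and sort the other terms by the label $j$ of $N$. By induction and \eqref{telescope},
\begin{align*}
(R_PLf)(m)&=\Omega_P(m)(Lf)(m)+\sum_{j=1}^m(R_{P'}Lf)(j)\\
&=\Omega_P(m)\bigl(mf(m+1)-(m-1)f(m)\bigr)+m\,\Omega_{P'}(m+1)f(m+1)\\
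&=L(\Omega_Pf)(m).\qedhere
\end{align*}
\end{proof}

\subsection{The recurrence}

For a closed diagram $Y$ on $\P_N$, put $|Y|=N$, and define $\Omega_Y$ and $R_Y$ using $\preceq_Y$. Let $T_0=0$, and for $m\ge1$ let
\[
T_m=\sum_{B}\Omega_B(m)x^{|B|},\qquad D_m=T_m-T_{m-1},
\]
where $B$ runs over the connected closed diagrams. We also put
\[
U_m=1-T_m,\qquad \Phi_m=1/U_m,\qquad s_m=T_m/U_m=\Phi_m-1.
\]
By \ref{blocks} and \ref{forest}, we have $\Phi_m=\sum_Y\Omega_Y(m)x^{|Y|}$, where $Y$ runs over all closed diagrams. In particular $c_n=[x^{n+1}]\Phi_1$.

\begin{thm}\label{system}
For all $m\ge1$ we have
\begin{align}
D_m&=x+s_mD_{m+1},\label{eqD}\\
T_mU_{m+1}&=x\,(U_1+\cdots+U_m).\label{eqU}
\end{align}
\end{thm}
\begin{proof}
Since $T_mU_{m+1}-T_{m-1}U_m=U_m(D_m-s_mD_{m+1})$, the two systems are equivalent. We prove the second, regarding $T$, $U$, $\Phi$ and $D$ as functions of $m$.

By \ref{forest}, $D_m$ counts the labelled connected closed diagrams whose last vertex has label $m$. The diagram on $\P_1$ contributes $x$. By \ref{addvertex}, each of the others amounts to a closed diagram $Y$, an up-set $S$ meeting its first block $B$, and an $m$-labelling of $Y$ for which all elements of $S$ are records. Let $Y'$ consist of the remaining blocks of $Y$. The empty up-set contributes $\Omega_B$ to $R_B1$, so the argument for \eqref{compose} gives
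\[
D/x=1+\sum_{B,Y'}x^{|B|+|Y'|}\,R_{Y'}(R_B1-\Omega_B).
\]

Define $f$ by $f(1)=0$ and $mf(m+1)=U_1+\cdots+U_m$, so that $Lf=U$. By \ref{key} we have $R_B1=L\Omega_B$, and hence
\[
\sum_Bx^{|B|}(R_B1-\Omega_B)=LT-T=U-LU=L(f-U).
\]
Applying \ref{key} to each $Y'$, and using $\Phi U=1$, we get
\[
D/x=1+L\bigl(\Phi(f-U)\bigr)=L(\Phi f).
\]
Now \eqref{telescope} gives $T_m=x\,\Phi_{m+1}\,mf(m+1)$, which is \eqref{eqU}.
\end{proof}

Taking $d_N(m)=[x^N]D_m$ and $\varphi_N(m)=[x^N]\Phi_m$, we obtain the recurrence.

\begin{cor}\label{recurrence}
For $m\ge1$, let $\varphi_0(m)=d_1(m)=1$, and for $N\ge1$ let
\[
\varphi_N(m)=\sum_{i=1}^{N}\varphi_{N-i}(m)\sum_{j=1}^md_i(j),\qquad
d_{N+1}(m)=\sum_{i=1}^{N}\varphi_i(m)\,d_{N+1-i}(m+1).
\]
Then $c_n=\varphi_{n+1}(1)=\varphi_n(2)$.
\end{cor}

The last equality is the case $m=1$ of \eqref{eqU}. Only the values with $N+m\le n+2$ are needed. If the inner sums are stored, then $O(n^3)$ arithmetic operations suffice.

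\begin{ex}
The first values are as follows. The row $\varphi_N(2)$ agrees with the values of $c_N$ in \cite{MX}.
\[
\begin{array}{c|rrrrr}
N&1&2&3&4&5\\\hline
d_N(1)&1&1&4&24&189\\
d_N(2)&1&2&13&112&1175\\
d_N(3)&1&3&27&305&
\end{array}
\qquad
\begin{array}{c|rrrrr}
N&1&2&3&4&5\\\hline
\varphi_N(1)&1&2&7&37&265\\
\varphi_N(2)&2&7&37&265&2396\\
\varphi_N(3)&3&15&107&984&
\end{array}
\]
\end{ex}

\begin{remark}
Consider plane rooted trees in which no vertex has exactly one child. Label the root by $1$. If a vertex has label $m$, give its last child the label $m+1$, and give its other children any labels in $\{1,\ldots,m\}$. The subtrees with root label $m$, counted by leaves, satisfy \eqref{eqD}. Hence $c_n$ is the number of sequences of such labelled trees with $n+1$ leaves in total.
\end{remark}

\section{Subcategories omitting few projectives}\label{secproj}

Let $c_{n,j}$ be the number of cokernel-closed subcategories of $\rep Q$ which omit exactly $j$ indecomposable projectives. In the terminology of \cite{MX}, these have $j$ points missing in the first column. Mazorchuk and Xu found that $c_{n,j}$ is a polynomial in $n$ for small $j$, and conjectured this for all $j$.

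\begin{thm}
For each $j\ge0$ there is a polynomial of degree $2j$ whose value at every $n\ge j$ is $c_{n,j}$.
\end{thm}
\begin{proof}
To \textit{double} a vertex of a diagram means to replace it by two consecutive vertices, joined to each other and to all of its former neighbours. Deleting a vertex clearly preserves closedness. We claim that doubling does too.

Consider an instance of (C1) or (C2) in the new diagram, and write $u\equiv v$ if $u$ and $v$ come from the same old vertex. In (C1) the conclusion is immediate if $c\equiv b$ or $b\equiv d$, and otherwise it follows from the old (C1). In (C2) it is immediate if $c\equiv c'$ or $d'\equiv d$. Otherwise it follows from the old (C1) if $c'\equiv b$, and from the old (C2) if not. This proves the claim.

Let $Y$ be a diagram counted by $c_{n,j}$. Call a vertex \textit{main} if it is $1$ or is joined to $1$, so that exactly $j$ vertices are not main. By (C1), any two main vertices are joined. For a vertex $e$ which is not main, we have:
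\begin{enumerate}
\item if $(c,e)\in Y$, then $(b,e)\in Y$ for all main $b$ with $c<b<e$, by (C1) for $(1,b)$ and $(c,e)$;
\item if $(e,b)\in Y$ with $b$ main, then $(e,b')\in Y$ for all main $b'>b$, by (C2) for $(1,b)$, $(1,b')$ and $(e,b)$;
\item if $(c,e)\in Y$ with $c$ main, then $(e,b)\in Y$ for all main $b>e$, by (C1) for $(c,e)$ and $(c,b)$.
\end{enumerate}

Group the main vertices into maximal runs of consecutive vertices having the same non-main neighbours. By (1)--(3), each $e$ causes at most two breaks between runs: one at its own position and at most one elsewhere. So there are $r\le2j+1$ runs. Keeping one vertex from each run gives a closed diagram whose runs are all single vertices, and for fixed $j$ there are finitely many of these.

By the claim, such a diagram with $r$ runs arises from exactly $\binom{n-j}{r-1}$ diagrams $Y$, one for each composition of $n+1-j$ into $r$ parts. Hence $c_{n,j}$ is a polynomial of degree at most $2j$ for $n\ge j$.

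Finally, suppose that for each $b$ the set $\{a\mid(a,b)\in Y\}$ is a final segment of $\{1,\ldots,b-1\}$. Then $Y$ is closed. Counting these diagrams shows that $c_{n,j}$ is at least the $j$-th elementary symmetric function of $1,\ldots,n$, which has degree $2j$.
\end{proof}

\section{Asymptotics}\label{secasym}

The series $\Phi_1$ diverges, so we write it as a sum of differences of convergent truncations, much as one does when counting trees by height (cf.\ \cite{FO}). We estimate each difference on the real axis, and then pass to a circle by means of Vitali's theorem.

Throughout this section we put
\[
s(T)=\frac T{1-T},\qquad Z(T)=\int_0^T(1-s(t))\,dt=2T+\log(1-T),\qquad z=Z(\tfrac12)=1-\log2.
\]
If $T=\frac12-\eta$, then $1-s(T)=2\eta/(1-T)$. Hence
\begin{equation}\label{Znear}
z-Z(T)=2\eta^2+O(|\eta|^3),\qquad\text{and}\qquad\eta^2\le z-Z(T)\le2\eta^2\ \text{ for }0\le\eta\le\tfrac12 .
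\end{equation}
We also need the constant
\[
\omega=-\int_0^{1/2}(1-s)\log s\,dT=-\int_0^1\Bigl(\frac2{(1+s)^2}-\frac1{1+s}\Bigr)\log s\,ds=2\log2-\frac{\pi^2}{12},
\]
and the function
\[
E(x)=e^{-\pi^2/12}\sqrt{2\pi/x}\;e^{-\omega/x}.
\]

We use the following facts on the Airy functions \cite[\S\S9.2, 9.7]{NIST}. We have $\Ai\Bi'-\Ai'\Bi=1/\pi$, and $\Bi(w)\mp i\Ai(w)$ is a constant multiple of $\Ai(we^{\mp2\pi i/3})$. As $w\to\infty$ with $|\arg w|\le2\pi/3$,
\[
\Ai(w)\sim\frac{e^{-\frac23w^{3/2}}}{2\sqrt\pi\,w^{1/4}},\qquad\Ai'(w)\sim-\sqrt w\Ai(w).
\]
For real $w>0$ we have $\Ai(w)>0>\Ai'(w)$, and as $w\to+\infty$,
\[
\Bi(w)\sim\frac{e^{\frac23w^{3/2}}}{\sqrt\pi\,w^{1/4}},\qquad\frac{\Bi'(w)}{\Bi(w)}=\sqrt w-\frac1{4w}+O(w^{-5/2}).
\]

\subsection{Truncations}

The \textit{$M$-th truncation} is the solution of \eqref{eqD} for $1\le m\le M$, in power series without constant term, with $D_{M+1}=0$ and $T_m=D_1+\cdots+D_m$. It also satisfies \eqref{eqU} for $m\le M$. It is the limit obtained by iterating the right hand side of \eqref{eqD}, starting from zero. So its coefficients are non-negative and increase with $M$. By \ref{recurrence}, each of them eventually equals the corresponding coefficient of the full system.

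For the rest of the paper, $D_m$, $T_m$, $U_m$ and $s_m$ refer to the $M$-th truncation, and $\tilde D_m$, $\tilde T_m$, $\tilde U_m$ to the $(M+1)$-st. Let
\[
G_M=1/\tilde U_1-1/U_1,\qquad\delta_m=\tilde T_m-T_m,\qquad\eta_m=\tfrac12-T_m.
\]
The first truncation has $1/U_1=1/(1-x)$, and so
\begin{equation}\label{sumM}
c_{N-1}=1+\sum_{M\ge1}[x^N]G_M.
\end{equation}

\begin{lemma}\label{factor}
The series $G_M$ is the product of $s_1\cdots s_M$ and a non-zero series with non-negative coefficients.
\end{lemma}
\begin{proof}
The differences $e_m=\tilde D_m-D_m$ satisfy $e_{M+1}=x$ and
\[
e_m=s_me_{m+1}+\frac{\tilde D_{m+1}}{U_m\tilde U_m}(e_1+\cdots+e_m)\qquad(m\le M).
\]
Iterating, we express $e_1/x$ as a weighted sum over walks from $1$ to $M+1$, which move from $m$ either to $m+1$, with weight $s_m$, or to some $j\le m$. All weights have non-negative coefficients and no constant term. Every such walk uses each step $m\mapsto m+1$ at least once. The claim follows, as $G_M=e_1/(U_1\tilde U_1)$.
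\end{proof}

\begin{lemma}\label{converge}
Let $r>0$ satisfy $Mr<z-2r^{2/3}$. Then the $M$-th truncation converges for $|x|\le r$, and $\eta_M(r)\ge r^{1/3}$. Moreover, for $|x|=r$ and $m\le M$,
\begin{equation}\label{clock}
mx-Z(T_m)=-s_mD_{m+1}+O\Bigl(\sum_{j\le m}|D_j|^2\Bigr)=O(r^{2/3}),
\end{equation}
with absolute implied constants.
\end{lemma}
\begin{proof}
For the purposes of this paragraph, extend $s$ by zero to the negative reals. Given $t_M\in[0,\frac12-r^{1/3}]$, put $d_{M+1}=0$ and define
\[
d_m=r+s(t_m)d_{m+1},\qquad t_{m-1}=t_m-d_m\qquad(m=M,\ldots,1).
\]
Then $t_0$ depends continuously on $t_M$, and it is negative when $t_M=0$. Whenever $t_0\le0$ we have
\[
Mr=\sum_{j=1}^M(1-s(t_{j-1}))d_j\ge Z(t_M),
\]
since $1-s$ is positive and non-increasing. By \eqref{Znear}, this is impossible for $t_M=\frac12-r^{1/3}$. Hence some choice of $t_M$ gives $t_0=0$, and so gives a positive solution of the truncated system at $x=r$. This solution bounds all the iterates, which proves the first two claims.

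Summing \eqref{eqD} gives $mx=\sum_{j\le m}(1-s_{j-1})D_j-s_mD_{m+1}$. Since $|s'|\le4$ on the disc $|T|\le\frac12$, this gives the first equality in \eqref{clock}. The second follows from $\sum_j|D_j|\le\frac12$ and
\[
|D_j(x)|\le D_j(r)\le\frac r{1-s_M(r)}\le r^{2/3}.\qedhere
\]
\end{proof}

\subsection{Estimates on the real axis}

We introduce the scaling
\[
\rho=z/M,\qquad\eps=(2\rho)^{1/3},\qquad\kappa=\eps^2/(2z),\qquad x=\rho e^{-\kappa\zeta}.
\]
In this subsection $\zeta\ge3$ is a fixed real number, $M\to\infty$, and implied constants may depend on $\zeta$. We have
\[
x=\tfrac12\eps^3(1+O(\eps^2)),\qquad z-Mx=\tfrac12\eps^2\zeta+O(\eps^4),\qquad2x^{2/3}\le2^{1/3}\eps^2.
\]
So \ref{converge} applies at $x$ to both truncations when $M$ is large.

Let $y(\tau)$ be the solution of $y''=(\zeta+\tau)y$ with $y(0)=1$ and $y'(0)=\sqrt\zeta$. It is positive for $\tau\ge0$, and we put $h=y'/y$.

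\begin{lemma}\label{orbit}
For large $M$ the following hold, uniformly in $1\le m\le M$.
\begin{enumerate}
\item $D_m\le x/\eta_m$ and $D_m\le\eta_M^2/3$.
\item $\eta_M\sim\frac12\eps\sqrt\zeta$ and $\eta_m^2\ge\frac12\bigl(\eta_M^2+(M-m)x\bigr)$.
\item $D_m=x/(1-s_m)+O(x^2/\eta_m^4)$.
\item For fixed $K$, we have $\eta_{M-k}=\frac12\eps\bigl(h(\eps k)+o(1)\bigr)$ uniformly in $0\le k\le K/\eps$.
\end{enumerate}
The corresponding statements hold for the $(M+1)$-st truncation.
\end{lemma}
\begin{proof}
The proof is the same for both truncations.

(1) By \eqref{Znear} and \eqref{clock}, $\eta_M=O(\eps)$. So $U_M\le\frac23$, and since $x\le\eta_M^3$ we get
\[
D_m\le\frac x{1-s_M}\le\frac x{3\eta_M}\le\frac{\eta_M^2}3.
\]
It follows that $\eta_{m+1}\ge\eta_m(1-\eta_m/3)$. We also have $s_m\le1-2\eta_m$. Starting from $D_M=x$, downward induction gives
\[
D_m\le x+\frac{(1-2\eta_m)\,x}{\eta_m(1-\eta_m/3)}\le\frac x{\eta_m}.
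\]

(2) By (1), $\sum D_j^2\le x\sum D_j/\eta_j=O(x\log(1/x))=o(\eps^2)$. So \eqref{clock} with $m=M$ gives $2\eta_M^2\sim\frac12\eps^2\zeta$. Next, $T_mU_{m+1}=\frac14-\eta_m^2-T_mD_{m+1}$, so \eqref{eqU} gives
\begin{equation}\label{riccati}
T_mD_{m+1}=\eta_M^2-\eta_m^2+x\,(U_{m+1}+\cdots+U_M).
\end{equation}
The second claim follows, using (1) and $U_j\ge\frac12$.

(3) Put $v_m=D_m-x/(1-s_m)$. Since $1/(1-s_m)=\frac12+1/(4\eta_m)$, for $m<M$ we have
\[
v_m=s_mv_{m+1}+\frac{s_m\,xD_{m+1}}{4\eta_m\eta_{m+1}},\qquad\text{so}\qquad|v_m|\le(1-2\eta_m)|v_{m+1}|+\frac{x^2}{\eta_m^3}.
\]
By (2), $|v_M|\le Bx^2/\eta_M^4$ for some constant $B\ge\frac32$. As $(1-2\eta)(1-\eta/3)^{-4}\le1-2\eta/3$ for $0\le\eta\le\frac12$, downward induction gives $|v_m|\le Bx^2/\eta_m^4$.

(4) The numbers $h_k=2\eta_{M-k}/\eps$ are bounded for $k\le K/\eps$, by (1) and (2). In this range \eqref{riccati} reads
\[
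h_k-h_{k-1}=\eps\,(h_0^2+\eps k-h_k^2)+O(\eps^2).
\]
Now $h_0\to\sqrt\zeta=h(0)$ and $h'=\zeta+\tau-h^2$, so the claim follows from the discrete Gronwall inequality.
\end{proof}

Put $a=\pi\bigl(\sqrt\zeta\Ai(\zeta)-\Ai'(\zeta)\bigr)>0$. By the Wronskian formula, $y(\tau)$ is $a\Bi(\zeta+\tau)$ plus a multiple of $\Ai(\zeta+\tau)$.

\begin{lemma}\label{product}
We have $s_1\cdots s_M\sim\pi E(x)/(2\eps a^2)$.
\end{lemma}
\begin{proof}
Let $f=-\log s$ and $g=sf$, as functions of $T$. Fix large integers $J$ and $K$, and put $m=M-\lfloor K/\eps\rfloor$ and $H=h(K)$. We split $\sum_jf(T_j)$ into three ranges.

By \ref{orbit}, $T_j=jx(1+O(x))$ for $j\le J$, and $f(T_{M-k})=2\eps(h(\eps k)+o(1))$ for $k\le K/\eps$. Hence
\begin{equation}\label{ends}
\sum_{j\le J}f(T_j)=-\log(J!\,x^J)+o(1),\qquad\sum_{m<j\le M}f(T_j)=2\log y(K)+o(1).
\end{equation}

In the middle range we use $x=D_j-s_jD_{j+1}$ to write
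\begin{equation}\label{middle}
\sum_{J<j\le m}f(T_j)=\sum_{J<j\le m}\bigl(f(T_j)-g(T_{j-1})\bigr)\frac{D_j}x+g(T_J)\frac{D_{J+1}}x-g(T_m)\frac{D_{m+1}}x .
\end{equation}
From here on, the implied constants do not depend on $J$ or $K$. By \ref{orbit} (3) and (4), the last two terms together are $-1+O(H^{-3})+o(1)$.

The number $f(T_j)-g(T_{j-1})$ is the mean of $f-g$ at the two ends of $[T_{j-1},T_j]$, plus half the increment of $f+g$ over this interval. On the interval, $T$ and $\eta=\frac12-T$ vary by bounded factors, and we have
\[
(f-g)''=O(T^{-2}),\qquad(f+g)'=O(T^{-1}),\qquad\frac{D_j}x=\frac1{1-s}+O(x/\eta^4).
\]
By the trapezoid rule and \ref{orbit} (1), the $j$-th summand on the right of \eqref{middle} is therefore
\[
\int_{T_{j-1}}^{T_j}\Bigl(\frac{f-g}x+\frac{(f+g)'}{2(1-s)}+O\Bigl(\frac x{T^2\eta^4}\Bigr)\Bigr)dT .
\]
The errors add up to $O(x/T_J+x/\eta_m^3)=O(J^{-1}+H^{-3})$.

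We have $f-g=-\log T+O(T|\log T|)$ near $T=0$, and $f-g\sim16\eta^2$ near $T=\frac12$. So the first main term is
\[
\frac1x\int_{T_J}^{T_m}(f-g)\,dT=\frac\omega x-J+J\log(Jx)-\frac43H^3+o(1).
\]
In the variable $s$, the second main term is
\[
-\frac12\int_{s_J}^{s_m}\Bigl(\frac{\log s}{1-s}+\frac1s+\frac2{1-s}\Bigr)ds=\frac{\pi^2}{12}+\frac12\log(Jx)+\log(2\eps H)+o(1).
\]
Adding these to \eqref{ends} and applying Stirling's formula to $J!$, we obtain
\[
s_1\cdots s_M=\frac{E(x)}{2\eps}\cdot\frac{e^{\frac43H^3+1}}{H\,y(K)^2}\cdot\exp\bigl(O(J^{-1}+H^{-3})+o(1)\bigr).
\]

Finally, let $K\to\infty$ and put $w=\zeta+K$. Then $H=\sqrt w-1/(4w)+O(w^{-5/2})$, so that $\frac43H^3+1=\frac43w^{3/2}+o(1)$. Also $y(K)^2\sim a^2e^{\frac43w^{3/2}}/(\pi\sqrt w)$. Hence the middle factor tends to $\pi/a^2$. Since $J$ and $K$ were arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{difference}
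We have $G_M(x)\sim x\,s_1\cdots s_M/(1-s_M)$.
\end{lemma}
\begin{proof}
We have $G_M\sim\delta_1$ and $\delta_{M+1}=\delta_M+x$. By \ref{factor}, $0<\delta_1\le\delta_2\le\cdots$. Subtracting the two versions of \eqref{eqU} gives
\begin{equation}\label{delta}
T_m\delta_{m+1}=\tilde U_{m+1}\delta_m+x\,(\delta_1+\cdots+\delta_m)\qquad(m\le M).
\end{equation}
As $\tilde U_{m+1}\ge\frac12$, this implies $\delta_m\le(1-2\eta_m)\delta_{m+1}$. Consequently
\[
\sigma_m:=\frac{\delta_1+\cdots+\delta_m}{\delta_m}\le\frac1{2\eta_m},\qquad\delta_M\le\frac x{2\eta_M}=O(\eps^2),\qquad\sum_{m\le M}\delta_m=O(\eps).
\]
Put $q_m=s_m\delta_{m+1}/\delta_m$. By \eqref{delta},
\[
q_m-1=\frac{x\sigma_m-\tilde D_{m+1}-\delta_m}{U_m}=O(\eps^2).
\]

We claim that $\sum_m|q_m-1|\to0$. Fix $0<\gamma<1$. By \ref{orbit} (1) and (2), the sum of $x\sigma_m+\tilde D_{m+1}$ over $m>(1-\gamma)M$ is $O(\sqrt\gamma)+o(1)$.

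For $m\le(1-\gamma)M$, the numbers $\eta_m$ are bounded away from zero. So \ref{orbit} (3) gives $\tilde D_{m+1}=x/(1-s_m)+o(x)$, uniformly in this range. On the other hand,
\[
\sigma_m=\sum_{k\ge0}\prod_{i=1}^k\frac{s_{m-i}}{q_{m-i}},
\]
where factors with $i\ge m$ are read as zero. Each factor is at most $1-2\eta_m$, and for fixed $i$ it equals $s_m+o(1)$. Hence $\sigma_m=1/(1-s_m)+o(1)$, again uniformly. Thus $x\sigma_m-\tilde D_{m+1}=o(x)$ for each of these $O(1/x)$ values of $m$. Since $\gamma$ was arbitrary, the claim follows.

Therefore $\delta_1\sim s_1\cdots s_M\,\delta_{M+1}$. Finally $x=\delta_{M+1}(1-s_M/q_M)\sim\delta_{M+1}(1-s_M)$, because $1-s_M\sim2\eps\sqrt\zeta$ while $q_M-1=O(\eps^2)$.
\end{proof}

\subsection{Estimates on a circle}

Put $u=\omega/\rho=\omega M/z$. For large $M$ and complex $\zeta$ with $\Re\zeta\ge3$, let
\[
F_M(\zeta)=\frac{4e^{u\kappa\zeta}}{\eps E(\rho)}\,G_M(\rho e^{-\kappa\zeta}),\qquad
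W(\zeta)=\frac{\sqrt\zeta\Bi(\zeta)-\Bi'(\zeta)}{\sqrt\zeta\Ai(\zeta)-\Ai'(\zeta)}.
\]

\begin{prop}\label{limit}
We have $F_M\to W'$ locally uniformly on $\Re\zeta>3$, and
\[
\int_{-\infty}^\infty W'(4+i\tau)\,d\tau=2.
\]
\end{prop}
\begin{proof}
The Airy equation and the Wronskian formula give $W'=\pi/(2\sqrt\zeta\,a^2)$. So for real $\zeta\ge3$, \ref{product} and \ref{difference} give $G_M(x)\sim\frac14\eps E(x)W'(\zeta)$. Since $u\kappa^2\to0$, we have $E(x)\sim E(\rho)e^{-u\kappa\zeta}$. Hence $F_M(\zeta)\to W'(\zeta)$ for these $\zeta$.

The coefficients of $G_M$ are non-negative. Thus $|F_M(\zeta)|\le F_M(\Re\zeta)$, and $F_M$ is convex on the real axis. So the $F_M$ are locally uniformly bounded, and by Vitali's theorem they converge to a holomorphic function on $\Re\zeta>3$. This function must be $W'$, which therefore has no poles there.

As $\tau\to\pm\infty$, both $\Bi\mp i\Ai$ and its derivative decay exponentially at $4+i\tau$, while the denominator of $W$ grows. So $W(4+i\tau)\to\pm i$, which gives the integral.
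\end{proof}

\begin{lemma}\label{dominate}
There are constants $C,c>0$ such that $|F_M(4+i\tau)|\le Ce^{-c|\tau|^{3/2}}$, for all large $M$ and all $|\tau|\le\pi/\kappa$.
\end{lemma}
\begin{proof}
We first claim that there is a constant $c_0\in(0,1)$ such that, for $|T|\le\frac12$ and $0<|\theta|\le\pi$,
\begin{equation}\label{inside}
|Z(T)-ze^{i\theta}|\le c_0|\theta|\quad\text{implies}\quad|T|\le\tfrac12-c_0\sqrt{|\theta|}.
\end{equation}
If not, there is a convergent sequence of pairs $(T,\theta)$ along which $Z(T)=ze^{i\theta}+o(|\theta|)$ and $|T|=\frac12-o(\sqrt{|\theta|})$. Since $Z(T)=T(1-T/2-T^2/3-\cdots)$, we have $|Z(T)|>z$ at all points of the circle $|T|=\frac12$ other than $\frac12$. Hence $T\to\frac12$ and $\theta\to0$. By \eqref{Znear}, $\eta=\frac12-T$ satisfies $2\eta^2\sim-iz\theta$. As $\Re\eta\ge0$, we get $\frac12-|T|\sim\Re\eta\sim\frac12\sqrt{z|\theta|}$, a contradiction.

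Now let $r=\rho e^{-4\kappa}$, $\theta=-\kappa\tau$, $x=re^{i\theta}$ and $\gamma=c_0^2/4$. As $|F_M(4+i\tau)|\le F_M(4)=O(1)$, we may assume that $|\tau|$ exceeds a large constant. For $(1-\gamma|\theta|)M\le m\le M$, \eqref{clock} then shows that both
\[
|Z(T_m(x))-ze^{i\theta}|\qquad\text{and}\qquad z-Z(T_m(r))
\]
are at most $z\gamma|\theta|+O(\kappa)\le\gamma|\theta|$. By \eqref{inside} and \eqref{Znear},
\[
|T_m(x)|\le\tfrac12-c_0\sqrt{|\theta|},\qquad T_m(r)\ge\tfrac12-\tfrac12c_0\sqrt{|\theta|}.
\]
So $|s_m(x)|/s_m(r)\le|T_m(x)|/T_m(r)\le1-c_0\sqrt{|\theta|}$ for at least $\gamma|\theta|M$ values of $m$. By \ref{factor},
\[
|G_M(x)|\le G_M(r)\exp\bigl(-c_0\gamma M|\theta|^{3/2}\bigr).
\]
This is the required bound, since $M\kappa^{3/2}=(2z)^{-1/2}$.
\end{proof}

\subsection{The coefficients}

We can now sum the contributions of all the truncations.

\begin{thm}\label{asymptotics}
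Let $\alpha=1/(2\log2-\pi^2/12)$. As $n\to\infty$,
\[
c_n\sim\frac{e^{-\pi^2/12}}{\sqrt{8\pi}}\;\alpha^{\,n+3/2}\,\sqrt n\;n!.
\]
\end{thm}
\begin{proof}
Let $N=n+1$. Choose $M_0$ such that, for $M\ge M_0$, \ref{dominate} applies and $\kappa\le1/32$. Each $G_M$ has a positive radius of convergence by \ref{converge}. So the terms of \eqref{sumM} with $M<M_0$ grow at most exponentially, and can be ignored.

For $M\ge M_0$ we apply Cauchy's formula on the circle $|x|=\rho e^{-4\kappa}$. Since $\eps\kappa=1/M$, it gives
\begin{equation}\label{cauchy}
[x^N]G_M=\frac{b_M}2\int_{-\pi/\kappa}^{\pi/\kappa}F_M(4+i\tau)\,e^{\kappa(N-u)(4+i\tau)}\,d\tau,
\end{equation}
where
\[
b_M=\frac{E(\rho)\rho^{-N}}{4\pi M}=\frac{e^{-\pi^2/12}}{\sqrt{8\pi}}\,\alpha^{N+1/2}\cdot\frac\omega z\,u^{N-1/2}e^{-u}.
\]
As $M$ varies, $u$ runs through an arithmetic progression with difference $\omega/z$. Comparison with the integral defining the Gamma function gives
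\begin{equation}\label{gamma}
\sum_Mb_M\sim\frac{e^{-\pi^2/12}}{\sqrt{8\pi}}\,\alpha^{N+1/2}\,\Gamma(N+\tfrac12),
\end{equation}
and the terms with $|u-N|>N^{3/5}$ are negligible in this sum.

\textbf{Case 1:} $|u-N|\le N^{3/5}$.

Here $\kappa=O(N^{-2/3})$, so $\kappa(N-u)\to0$. By \ref{limit}, \ref{dominate} and dominated convergence, the integral in \eqref{cauchy} tends to $2$. Thus $[x^N]G_M\sim b_M$, uniformly in this range.

\textbf{Case 2:} $u>N+N^{3/5}$.

By \ref{dominate} we have $[x^N]G_M=O(b_M)$, so these terms are negligible.

\textbf{Case 3:} $u<N-N^{3/5}$.

By \ref{dominate} we have $[x^N]G_M=O(b_Me^{4\kappa(N-u)})$. For large $N$ we also have $\kappa\le(N-u)/(16N)$. This follows from the choice of $M_0$ if $u\le N/2$, and from $\kappa=O(N^{-2/3})$ otherwise. Since $u^Ne^{-u}\le N^Ne^{-N}e^{-(N-u)^2/(2N)}$, we get
\[
u^Ne^{-u}e^{4\kappa(N-u)}\le N^Ne^{-N}e^{-N^{1/5}/4}.
\]
There are $O(N)$ such terms, so they are negligible too.

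Hence $c_n$ is asymptotic to the right hand side of \eqref{gamma}. The theorem follows from $\Gamma(n+\frac32)\sim\sqrt n\,n!$.
\end{proof}

\begin{remark}
The convergence in \ref{asymptotics} is slow. For the value $c_{15}=10151746125999166$ computed in \cite{MX}, the ratio of the two sides is about $1.8$, and it is still decreasing. This accounts for the smaller exponent $\beta$ suggested by the first fifteen terms.
\end{remark}

\end{document}
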